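\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\prim}{\sideset{}{^{*}}\sum}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{A prime plus a square\\[3pt]
A short proof of the conditional $11/20+\varepsilon$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pintz and Alth\"ofer showed that only $O_\eps(N^{11/20+\eps})$ integers
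up to $N$ fail to be a prime plus a square, provided that no Dirichlet
$L$-function has a zero with real part greater than $7/8$. We give a
short proof, in which $7/8$ may be replaced by any constant less
than~$1$. We subtract a truncated Ramanujan expansion from the primes
and sum the resulting error over the exceptional set. The divisor bound
then removes the squares from the major arcs. What remains is a
mean-square estimate for the primes alone, in which any power saving
suffices, and this follows from one density theorem of Heath-Brown.
\end{abstract}

\section{Statement and scope}

Write $E_\square(N)$ for the number of integers $1\le n\le N$ that are
not of the form $p+k^2$ with $p$ prime and $k\ge0$ an integer.
For a fixed $\theta$ with $1/2\le\theta<1$, consider the hypothesis
\begin{equation}\label{hyp}
 H_\theta:\qquad
 L(s,\psi)\ne0\quad\text{for }\Ree s>\theta
 \text{ and all primitive characters }\psi.
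\end{equation}
Here and below, the trivial character modulo $1$ counts as primitive.

\begin{theorem}\label{thm:main}
If $H_\theta$ holds for some $\theta<1$, then
\[
 E_\square(N)\ll_{\theta,\eps}N^{11/20+\eps}
 \qquad(N\ge2,\ \eps>0).
\]
\end{theorem}

The case $\theta=7/8$ is the theorem of Pintz and Alth\"ofer
\cite{PA}. Without any hypothesis, Br\"unner, Perelli and Pintz
\cite{BPP} obtained an exponent less than $1$, and Zhao \cite{Zhao}
obtained $4/5$. Under the generalized Riemann hypothesis the exponent
$1/2+\eps$ is known \cite{Mikawa,Suzuki}. A proof of $H_{7/8}$ is given
in the preprint \cite{OAI}, and a proof of the generalized Riemann
hypothesis has since been announced (see \cite[Section 6.2]{Guo}).
We use neither.

The argument of \cite{PA} follows each character through the major
arcs. It needs complete sums involving quadratic Gauss sums, three
published density theorems, a new density theorem for twisted families,
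and the quadratic large sieve. We keep one of the published density
theorems and need none of the rest. The reason is the elementary
inequality \eqref{eq:energy}, which we apply on the \emph{major} arcs.
It separates the squares from the primes before any character appears.

The individual tools are not new. Inequality \eqref{eq:energy} is the
device of Wooley \cite{Wooley}; exponential sums over the exceptional
set also appear in \cite{BKW} and, on the minor arcs and with a
zero-free half-plane, in \cite{ACPP}. The model \eqref{eq:model} for
the primes was used by Heath-Brown \cite{HBT}.
Lemma~\ref{lem:major} descends from Montgomery and Vaughan \cite{MV75}.
Essentially the same estimate, with the same argument, occurs in the
work of Li and Liu on Goldbach's problem
\cite[proof of Proposition 4.1]{LL}; we prove it in full.
Lemma~\ref{lem:model} uses the Euler factorization found in
\cite{Zhao,PA} and an argument of Littlewood
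\cite[Theorem 14.2]{Tit}. Our contribution is the way these tools are
combined.

As usual $\e(t)=\exp(2\pi it)$. A star restricts a sum to primitive
characters or to reduced residues. The letter $\rho$ denotes a
nontrivial zero, counted with multiplicity. Each estimate containing
$\nu$ holds for every $\nu>0$. Implied constants may depend on $\nu$,
$\theta$, and the quantities $\eta,w$ fixed in
Section~\ref{sec:setup}. The parameter $X$ is always large.

\section{The density estimate and classical inputs}

Let $N(\sigma,T,\psi)$ be the number of zeros of $L(s,\psi)$ with
$\Ree\rho\ge\sigma$ and $|\Imm\rho|\le T$. Heath-Brown
\cite[Theorem 2, (3)]{HBD} proved unconditionally that
\begin{equation}\label{eq:density}
 \sum_{r\le R}\ \prim_{\psi\bmod r}N(\sigma,T,\psi)
 \ll_\nu\bigl(R^2T^{6/5}\bigr)^{(20/9)(1-\sigma)+\nu}
 \qquad(1/2\le\sigma\le1,\ R\ge1,\ T\ge3).
\end{equation}

The other inputs are textbook results. Let $\psi$ be primitive of
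conductor $r$. The nontrivial zeros of $L(s,\psi)$ are symmetric under
$\rho\mapsto1-\overline\rho$, and
\begin{equation}\label{eq:local}
 \#\{\rho:|\Imm\rho-t|\le1\}\ll\log\bigl(r(|t|+2)\bigr)
 \qquad(t\in\R)
\end{equation}
\cite[Chapter 10]{MV}. For $r\le X$ and $X/4\le t\le3X$, the explicit
formula \cite[Theorems 12.5 and 12.10]{MV} gives
\begin{equation}\label{eq:explicit}
 \sum_{m\le t}\Lambda(m)\psi(m)
 =\mathbf1_{r=1}\,t-\sum_{|\Imm\rho|\le X}\frac{t^\rho}{\rho}
   +C_\psi+O(\log^2X),
\end{equation}
where $C_\psi$ does not depend on $t$. If $\chi\bmod q$ has conductor
$r$, then $\tau(\chi)=\sum_{b\bmod q}\chi(b)\e(b/q)$ satisfies
$|\tau(\chi)|^2\le r$, and $\tau(\chi)=\mu(q)$ when $r=1$
\cite[Theorems 9.7 and 9.10]{MV}. Finally, Weyl's inequality
\cite[Lemma 2.4]{Vaughan} states that
\begin{equation}\label{eq:weyl}
 \Bigl|\sum_{1\le k\le Y}\e(k^2\alpha)\Bigr|^2
 \ll Y^\nu\Bigl(\frac{Y^2}q+Y+q\Bigr)
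 \qquad\bigl((a,q)=1,\ |\alpha-a/q|\le q^{-2}\bigr).
\end{equation}

\section{A model for the primes, and the arcs}\label{sec:setup}

Fix $0<\eta\le1/100$ and put
\[
 K=X^{9/20-\eta},\qquad P=KX^{-\eta},\qquad
 Y=\bigl\lfloor\sqrt{X/2}\bigr\rfloor,\qquad
 \delta=\eta(1-\theta).
\]
In particular $P\le X^{1/2-2\eta}$. Fix a real
$w\in C_c^\infty((1/4,3))$ equal to $1$ on $[1/2,2]$.

Let $\ell(m)=\log m$ if $m$ is prime, and $\ell(m)=0$ otherwise.
We compare $\ell$ with
\begin{equation}\label{eq:model}
 g(m)=\sum_{q\le P}\frac{\mu(q)}{\ph(q)}c_q(m),\qquad
 c_q(m)=\prim_{a\bmod q}\e(-am/q).
\end{equation}
For squarefree $q$, the Ramanujan sum is
$c_q(m)=\prod_{p\mid q}(p\mathbf1_{p\mid m}-1)$. Define
\begin{gather*}
 S(\alpha)=\sum_m\ell(m)w(m/X)\e(m\alpha),\qquad
 G(\alpha)=\sum_m g(m)w(m/X)\e(m\alpha),\\
 F=S-G,\qquad \Theta(\alpha)=\sum_{1\le k\le Y}\e(k^2\alpha).
\end{gather*}
If $X<n\le2X$ and $1\le k\le Y$, then $w((n-k^2)/X)=1$. Hence
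\begin{equation}\label{eq:identity}
 \int_0^1F(\alpha)\Theta(\alpha)\e(-n\alpha)\,d\alpha
 =\sum_{1\le k\le Y}\ell(n-k^2)-\sum_{1\le k\le Y}g(n-k^2)
 \qquad(X<n\le2X).
\end{equation}
For $1\le m\le3X$, the bound $|c_q(m)|\le(q,m)$ gives
\[
 |g(m)|\le\sum_{d\mid m}\ \sum_{q\le P,\ d\mid q}\frac d{\ph(q)}
 \ll X^\nu,
\]
so Parseval's identity yields
\begin{equation}\label{eq:parseval}
 \int_0^1|F(\alpha)|^2\,d\alpha\ll X^{1+\nu}.
\end{equation}

Let $\M\subset\R/\Z$ be the union of the arcs
\[
 \alpha=a/q+\beta,\qquad q\le P,\quad(a,q)=1,\quad|\beta|\le P/(qX),
\]
and let $\m$ be its complement. The lengths of these arcs add up to at
most $2P^2/X\le1$. By Dirichlet's theorem, each $\alpha$ lies within
$P/(qX)$ of a reduced fraction $a/q$ with $q\le X/P$. For
$\alpha\in\m$ we must have $q>P$, and \eqref{eq:weyl} gives
\begin{equation}\label{eq:minor}
 \sup_{\alpha\in\m}|\Theta(\alpha)|^2\ll X^{1+\nu}/P.
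\end{equation}

\section{The mean square on the major arcs}

For primitive $\psi$ of conductor $r\le P$, let $\mathcal Z_\psi$ be the
multiset of nontrivial zeros of $L(s,\psi)$ with $|\Imm\rho|\le K/r$.

\begin{lemma}\label{lem:zeros}
Under \eqref{hyp},
\[
 \sum_{r\le P}\ \prim_{\psi\bmod r}\ \sum_{\rho\in\mathcal Z_\psi}
 X^{2\Ree\rho-1}\ll X^{1-4\delta+\nu}.
\]
\end{lemma}
\begin{proof}
By symmetry we need only consider $\Ree\rho\ge1/2$. Divide these zeros
into $O(\log^2X)$ classes
\[
 R/2<r\le R,\qquad \sigma\le\Ree\rho<\sigma+1/\log X,
\]
with $1\le R\le2P$ and $1/2\le\sigma\le\theta$. Apply
\eqref{eq:density} with $T=2K/R$. Since $R^2T^{6/5}\le(RT)^2=4K^2$, the
number of zeros in a class is
\[
 \ll X^\nu K^{(40/9)(1-\sigma)}\le X^{(2-4\eta)(1-\sigma)+\nu}.
\]
Each of them contributes $O(X^{2\sigma-1})$. The class therefore
contributes $\ll X^{1-4\eta(1-\sigma)+\nu}\le X^{1-4\delta+\nu}$.
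\end{proof}

\begin{lemma}\label{lem:major}
Under \eqref{hyp},
\[
 \int_\M|F(\alpha)|^2\,d\alpha\ll X^{1-3\delta}.
\]
\end{lemma}
\begin{proof}
Put $u_\beta(t)=w(t/X)\e(\beta t)$ and $V(\beta)=\int u_\beta(t)\,dt$.
Then $V(\beta)\ll_BX(1+X|\beta|)^{-B}$ for every $B>0$. Poisson
summation gives
\[
 G(\alpha)=\sum_{q'\le P}\frac{\mu(q')}{\ph(q')}
 \sum_{\substack{a'\in\Z\\(a',q')=1}}V(\alpha-a'/q').
\]
Let $\alpha=a/q+\beta$ lie on a major arc. Any other fraction $a'/q'$
is at distance at least $1/(qP)\ge2|\beta|$ from $a/q$. The fractions
are $P^{-2}$-spaced, so the $j$th one on either side of $a/q$ is at
distance at least $j/(2P^2)\ge jX^{4\eta-1}/2$ from $\alpha$. Taking
$B=1/\eta$, we obtain
\begin{equation}\label{eq:G}
 G(a/q+\beta)=\frac{\mu(q)}{\ph(q)}V(\beta)+O(1).
\end{equation}

For primitive $\psi$ of conductor $r$, set
\[
 D_\psi(\beta)=\sum_m\ell(m)\psi(m)u_\beta(m)-\mathbf1_{r=1}V(\beta).
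\]
The primes occurring in $S$ exceed $P$, so they are coprime to $q$.
Expanding $\e(am/q)$ in characters and using \eqref{eq:G}, we find that
\[
 F(a/q+\beta)=\frac1{\ph(q)}\sum_{\chi\bmod q}
 \tau(\overline\chi)\chi(a)D_{\chi^*}(\beta)+O(1),
\]
where $\chi^*$ is the primitive character inducing $\chi$.
Orthogonality in $a$ now gives
\begin{align}
 \int_\M|F(\alpha)|^2\,d\alpha
 &\ll1+\sum_{q\le P}\sum_{\chi\bmod q}
   \frac{|\tau(\overline\chi)|^2}{\ph(q)}
   \int_{|\beta|\le P/(qX)}|D_{\chi^*}(\beta)|^2\,d\beta\notag\\
 &\ll1+X^\nu\sum_{r\le P}\ \prim_{\psi\bmod r}
   \int_{|\beta|\le P/(rX)}|D_\psi(\beta)|^2\,d\beta,
 \label{eq:reduction}
\end{align}
because $\sum_{q\le P,\,r\mid q}r/\ph(q)\ll X^\nu$.

Fix $\psi$ of conductor $r\le P$, and let $|\beta|\le P/(rX)$. Then
$u_\beta^{(j)}(t)\ll_j(P/(rX))^j$ for every $j\ge0$. Replacing $\ell$
by $\Lambda$ changes $D_\psi$ by $O(X^{1/2})$. Partial summation of
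\eqref{eq:explicit} removes the constant $C_\psi$ and has error
$O(P\log^2X)$. Thus
\[
 D_\psi(\beta)=-\sum_{|\Imm\rho|\le X}
 \int u_\beta(t)t^{\rho-1}\,dt+O(X^{1/2}).
\]
If $|\Imm\rho|>K/r$, then $j$ integrations by parts show that the
integral is $\ll_jX(P/K)^j=X^{1-j\eta}$. There are $O(X\log X)$ such
zeros, so with $j=\lceil2/\eta\rceil$ their total fits into the error
term. We may therefore restrict the sum to $\mathcal Z_\psi$.

The restricted sum is the Fourier transform of
$w(t/X)\sum_{\rho\in\mathcal Z_\psi}t^{\rho-1}$. By Plancherel's
theorem,
\[
 \int_{|\beta|\le P/(rX)}|D_\psi(\beta)|^2\,d\beta
 \ll\frac Pr+\sum_{\rho,\rho'\in\mathcal Z_\psi}
 \Bigl|\int w(t/X)^2\,t^{\rho+\overline{\rho'}-2}\,dt\Bigr|.
\]
Two integrations by parts in the variable $\log(t/X)$ bound the last
integral by
\[
 \ll\frac{X^{\Ree\rho+\Ree\rho'-1}}{(1+|\Imm\rho-\Imm\rho'|)^2}
 \le\frac{X^{2\Ree\rho-1}+X^{2\Ree\rho'-1}}
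         {(1+|\Imm\rho-\Imm\rho'|)^2}.
\]
By \eqref{eq:local}, the double sum is thus
$\ll(\log X)\sum_{\rho\in\mathcal Z_\psi}X^{2\Ree\rho-1}$.
Insert this in \eqref{eq:reduction} and apply Lemma~\ref{lem:zeros}.
The result is $\ll X^\nu(P^2+X^{1-4\delta})$, and
$P^2\le X^{1-4\eta}\le X^{1-4\delta}$.
\end{proof}

\section{Positivity of the model sum}

\begin{lemma}\label{lem:model}
Under \eqref{hyp}, uniformly for nonsquare integers $X<n\le2X$, the sum
$\sum_{1\le k\le Y}g(n-k^2)$ is positive and $\gg X^{1/2-\nu}$.
\end{lemma}
\begin{proof}
The Kronecker symbol $\chi=(4n/\cdot)$ is a real nonprincipal character
modulo $4n$. For every prime $p$, including those dividing $2n$, the
congruence $k^2\equiv n\pmod p$ has $1+\chi(p)$ solutions. As $k$ runs
modulo $p$, the mean of $c_p(n-k^2)$ is therefore $\chi(p)$, and the
mean of its absolute value is at most $3$. By the Chinese remainder
theorem, the corresponding means for squarefree $q\le P$ are $\chi(q)$
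and $O(X^\nu)$. Cutting $1\le k\le Y$ into complete periods and one
remainder gives $\sum_kc_q(n-k^2)=Y\chi(q)+O(qX^\nu)$. Hence
\begin{equation}\label{eq:model-sum}
 \sum_{1\le k\le Y}g(n-k^2)=Y\SSS_P(n)+O(PX^\nu),\qquad
 \SSS_P(n)=\sum_{q\le P}\frac{\mu(q)\chi(q)}{\ph(q)}.
\end{equation}

For $\Ree s>1$, comparison of Euler products gives
\[
 \sum_{q\ge1}\frac{\mu(q)\chi(q)}{\ph(q)q^{s-1}}
 =\frac{J(s)}{L(s,\chi)},\qquad
 J(s)=\prod_{p>2}
 \Bigl(1-\frac{\chi(p)}{(p-1)(p^s-\chi(p))}\Bigr).
\]
In $\Ree s>1/2$ the factors are $1+O(p^{-3/2})$, so $J$ is holomorphic
there and bounded uniformly in $n$. Moreover
$J(1)\ge\prod_{p>2}(1-(p-1)^{-2})>0$.

Put $\kappa=(1-\theta)/4$. We claim that
\begin{equation}\label{eq:littlewood}
 X^{-\nu}\ll|L(s,\chi)|\ll X^\nu
 \qquad(1-\kappa\le\Ree s\le2,\ |\Imm s|\le X).
\end{equation}
The function $L(s,\chi)$ differs from a primitive $L$-function by Euler
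factors that vanish only on $\Ree s=0$. By \eqref{hyp}, the logarithm
defined by its Euler product extends holomorphically to
$\Ree s>\theta$. Consider discs centred at $2+it$, where $|t|\le X$.
On the disc of radius $1/2$ we have $\log L\ll1$. On the disc of radius
$1+3\kappa$, partial summation gives $|L(s,\chi)|\le8n|s|$. The
Borel--Carath\'eodory theorem then gives $\log L\ll\log X$ on the disc
of radius $1+2\kappa$. By Hadamard's three-circles theorem,
$\log L\ll(\log X)^\lambda$ on the disc of radius $1+\kappa$, where
$\lambda=\log(2+2\kappa)/\log(2+4\kappa)<1$. This proves
\eqref{eq:littlewood}. Also $L(1,\chi)>0$, since $\log L$ is real on
the real axis.

With $b=1/\log P$, Perron's formula \cite[Corollary 5.3]{MV} gives
\[
 \SSS_P(n)=\frac1{2\pi i}\int_{b-iP}^{b+iP}
 \frac{J(1+z)}{L(1+z,\chi)}\,\frac{P^z}z\,dz+O(X^\nu/P).
\]
Move the contour to $\Ree z=-\kappa$, crossing only the pole at $z=0$.
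By \eqref{eq:littlewood},
\[
 \SSS_P(n)=\frac{J(1)}{L(1,\chi)}+O(X^\nu P^{-\kappa}),\qquad
 \frac{J(1)}{L(1,\chi)}\gg X^{-\nu}.
\]
Both $P^{-\kappa}$ and $P/Y$ are bounded by a fixed negative power of
$X$, so the lemma follows from \eqref{eq:model-sum}.
\end{proof}

\section{Proof of the exceptional-set bound}

Let $\mathcal E$ be the set of nonsquare integers $X<n\le2X$ that are
not a prime plus a square, and put
\[
 E=\#\mathcal E,\qquad U(\alpha)=\sum_{n\in\mathcal E}\e(-n\alpha).
\]
We shall show that $E\ll X^{11/20+6\eta}$, so we may suppose that
$E\ge Y$.

The integral of $|\Theta U|^2$ over $[0,1]$ counts the solutions of
\[
 (k-k')(k+k')=n-n',\qquad 1\le k,k'\le Y,\quad n,n'\in\mathcal E.
\]
There are $EY$ solutions with $n=n'$. For each pair $n\ne n'$, the
divisor bound leaves $O(X^\nu)$ choices of $k,k'$. Thus
\begin{equation}\label{eq:energy}
 \int_0^1|\Theta(\alpha)U(\alpha)|^2\,d\alpha
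 \ll EY+E^2X^\nu\ll E^2X^\nu.
\end{equation}

For $n\in\mathcal E$, the first sum on the right of
\eqref{eq:identity} vanishes. Summing over $n$ and using
Lemma~\ref{lem:model}, we get
\[
 EX^{1/2-\nu}\ll\int_0^1|F\Theta U|\,d\alpha.
\]
On the major arcs, Cauchy's inequality, Lemma~\ref{lem:major} and
\eqref{eq:energy} give
\[
 \int_\M|F\Theta U|\,d\alpha
 \le\Bigl(\int_\M|F|^2\Bigr)^{1/2}
    \Bigl(\int_0^1|\Theta U|^2\Bigr)^{1/2}
 \ll EX^{1/2-\delta}.
\]
On the minor arcs, \eqref{eq:parseval} and \eqref{eq:minor} give
\[
 \int_\m|F\Theta U|\,d\alpha
 \le\sup_\m|\Theta|\,\Bigl(\int_0^1|F|^2\Bigr)^{1/2}
    \Bigl(\int_0^1|U|^2\Bigr)^{1/2}
 \ll E^{1/2}X^{1+\nu}P^{-1/2}.
\]
Now fix $\nu=\delta/2$. For large $X$ the major-arc bound is negligible
compared with $EX^{1/2-\nu}$. Hence
$EX^{1/2-\nu}\ll E^{1/2}X^{1+\nu}P^{-1/2}$, and so
\[
 E\ll X^{1+4\nu}/P\le X^{11/20+6\eta}.
\]
Take $\eta=\min(\eps/6,1/100)$, add the $O(\sqrt X)$ squares in
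$(X,2X]$, and sum over $X=N/2,N/4,\dots$. The integers below any fixed
bound contribute $O(1)$. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
Apart from the final count, the value $9/20$ matters only in
Lemma~\ref{lem:zeros}; elsewhere we used just $K\le X^{1/2-\eta}$.
Suppose that the left side of \eqref{eq:density} is
$\ll_\nu(RT)^{2A(1-\sigma)+\nu}$ for some $A\ge2$. Then the same proof,
with $K=X^{1/A-\eta}$ and $\eta$ small, gives
$E_\square(N)\ll N^{1-1/A+\eps}$ under \eqref{hyp}.
Theorem~\ref{thm:main} is the case $A=20/9$, and the density hypothesis
would give the exponent $1/2+\eps$.
\end{remark}

\section{AI-use declaration}

This paper was written by Claude, an AI system made by Anthropic. Its
proofs have not been checked in a proof assistant.

\end{document}
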